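\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Lp}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\e}{\mathfrak e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}

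\title[Multimodal maps with large holes]{Critical orbits, pressure and escape for multimodal maps with large holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $C^2$ interval maps with non-flat critical points, and holes made of finitely many intervals of any size and position. Mass is measured by Lebesgue measure or by a conformal measure for $-t\log|Df|$, $t\ge0$. Assuming neither transitivity nor any condition on critical orbits, we prove that the surviving mass decays at the slower of two rates: one given by the pressure of the survivor set, the other by the heaviest single cylinder. When the first is strictly slower, there is an equilibrium state, and conditioned densities converge along arithmetic progressions and yield an absolutely continuous conditionally invariant measure. For Lebesgue measure and subexponentially recurrent critical orbits, the escape rate is the minimum of the negative of the pressure and the numbers $\chi_c/\ell_c$, where $\chi_c$ is the exponent and $\ell_c$ the order of a surviving critical point. In particular, the variational principle known for small holes can fail for large ones.
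\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a map of an interval $I$, let $H\subset I$ be a hole, and let $I_n$ be the set of points that stay out of $H$ for $n$ steps. The escape rate of a reference measure $m$ is
\[
\e(m,H)=-\limsup_{n\to\infty}\frac1n\log m(I_n).
\]
Two questions about this open system are classical. The first, raised by Kantz and Grassberger \cite{KG} and by Eckmann and Ruelle \cite{ER}, is whether a variational principle holds: is $\e(m,H)$ determined by the pressure of the set of points that never escape? The second, due to Pianigiani and Yorke \cite{PY}, is whether the distribution of the survivors converges to a conditionally invariant measure.

For maps with critical points, these questions have been studied for small holes. Misiurewicz logistic maps were treated in \cite{D}. Multimodal Collet--Eckmann maps whose critical orbits approach $\partial H$ slowly were treated in \cite{BDM} for Lebesgue measure, and by Demers and Todd \cite{DT1} for the conformal measures of $-t\log|Df|$ with $t$ close to $1$. See \cite{PU} for H\"older potentials. The strongest result is that of \cite{DT3}. It allows a small hole in any position and all $t$ between the two phase transitions, for topologically exact maps with negative Schwarzian derivative whose derivatives tend to infinity along the critical orbits. All these arguments perturb a mixing closed system. Criteria that also cover large holes are available for Lasota--Yorke maps \cite{LM} and for intermittent maps \cite{DT2}, where there are no critical points.

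In this paper the hole is any finite union of intervals, and nothing is assumed about the closed dynamics. A new effect then appears. If the orbit of a critical point of order $\ell$ survives and has Lyapunov exponent $\chi$, then an interval of length about $e^{-n\chi/\ell}$ survives with it for $n$ steps. No invariant measure need record this interval, and it may outweigh everything else. We show that such single intervals are the only obstruction, both to the variational principle and to the existence of limiting distributions.

More precisely, the escape rate is always the smaller of the rate predicted by the pressure and the decay rate of the heaviest surviving cylinder (Theorem~\ref{thm:formula}). The transfer operator has an asymptotic expansion whose error decays at the second rate, and this is optimal (Theorem~\ref{thm:expansion}). If the pressure gives the strictly smaller rate, we obtain limiting distributions and an equilibrium state (Theorem~\ref{thm:limit}). For a smooth exact map and Lebesgue measure, this is the case whenever the escape rate is below the least Lyapunov exponent of the map, and that threshold is sharp (Corollary~\ref{cor:gap}). Under a subexponential recurrence condition, the escape rate is computed from the pressure and the critical exponents (Theorem~\ref{thm:critical}). Examples show that the variational principle can fail for $4x(1-x)$, and that $\frac1n\log m(I_n)$ need not converge.

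For surface diffeomorphisms, the Eckmann--Ruelle formula was disproved in \cite{BBS} using a Bowen-type saddle attractor; general lower bounds for the surviving mass are in \cite{DWY}. The effect of a critical orbit on the zero-hole limit was observed in an example in \cite{DT3}. The competition between the pressure and a single orbit resembles the phase transition of Makarov and Smirnov \cite{MS} at negative $t$, and the regimes found in \cite{DT2}.

The proof uses neither a Markov partition nor a recurrence condition. We stop an orbit when it lands well inside the image of its cylinder. At such a time the weight of the branch is bounded, up to a subexponential factor, by the mass of the cylinder. On the other hand, only few cylinders avoid being stopped for a long time. These two facts make the stopped process a quasi-compact operator. Several ingredients are borrowed. The counting is a form of the estimates of Hofbauer \cite{H} and Keller \cite{K}; see also \cite{DoT}. The finite rank approximation is that of Baladi and Keller \cite{BK}, and the operator is built in the manner of Young towers \cite{Y} and operator renewal theory \cite{S}. For closed unimodal maps, the role of the largest interval of monotonicity in spectral estimates goes back to Keller and Nowicki \cite{KN}.

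We make no claim of uniqueness for the limiting distribution, since it is false for general holes. For small holes, \cite{DT1, DT3} prove uniqueness, and \cite{DT3} also covers negative $t$ and H\"older potentials, which are not considered here.

Sections~\ref{sec:setup} and \ref{sec:results} give the setting and the results. Section~\ref{sec:lower} contains the distortion and counting estimates and the lower bounds on the surviving mass. The tower is built in Section~\ref{sec:tower} and used in Section~\ref{sec:limit} to prove Theorems~\ref{thm:formula} and \ref{thm:limit}. Section~\ref{sec:gap} proves Corollary~\ref{cor:gap}, and Section~\ref{sec:critical} proves Theorem~\ref{thm:critical} and gives the examples.

\section{Setup}
\label{sec:setup}

\subsection{Maps and holes}

Let $I=[0,1]$ and let $f:I\to I$ be $C^2$ with a finite set $\Crit$ of critical points. Each $c\in\Crit$ is assumed non-flat: on each side of $c$ we have $f(x)=f(c)\pm|\phi_c(x)|^{\ell_c}$, where $\ell_c\ge2$ and $\phi_c$ is a local $C^2$ diffeomorphism with $\phi_c(c)=0$. Put $\Lambda=\max\{1,\sup|Df|\}$.

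A \emph{hole} $H$ is a finite, possibly empty, union of intervals that are open in $I$. Let $S=\Crit\cup\partial H\cup\{0,1\}$, and let $\Z_1$ be the set of components of $I\setminus S$ that are disjoint from $H$. The \emph{$n$-cylinders} are the non-empty sets
\[
Z^0\cap f^{-1}Z^1\cap\dots\cap f^{-(n-1)}Z^{n-1},\qquad Z^j\in\Z_1 .
\]
They are open intervals on which $f^n$ is a diffeomorphism. We write $\Z_n$ for their collection, $Z_n(x)$ for the one containing $x$, and from now on $I_n$ for their union, with $I_0=I$. Up to a finite set, $I_n=\{x: f^jx\notin H \text{ for } 0\le j<n\}$. The \emph{survivor set} is
\[
X=\bigcap_{n}\overline{I_n}.
\]
It is compact, forward invariant and disjoint from $H$. It differs from the set of points that never enter $H$ by at most a countable set, consisting of points all of whose close neighbours escape in bounded time. We assume $X\ne\emptyset$, as otherwise $I_n$ is eventually empty. Our only dynamical assumption is

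\medskip
\noindent{\bf(G)}\quad $\eta_n:=\max\{|Z|:Z\in\Z_n\}\to0$ as $n\to\infty$.
\medskip

If (G) fails, then some interval survives forever and the escape rate is zero. As $f$ has no wandering intervals \cite[Chapter IV, Theorem A]{MvS}, (G) holds whenever all periodic points in $X$ are hyperbolic repelling.

\subsection{Conformal measures and pressure}

Fix $t\ge0$ and $p\in\mathbb R$. The reference measure $m$ is a non-atomic probability measure, positive on non-empty open sets, such that
\[
m(fA)=\int_A e^{p}|Df|^t\,dm
\]
for every Borel set $A$ on which $f$ is injective. Lebesgue measure has this property for every $f$, with $t=1$ and $p=0$. The conformal measures $m_t$ of \cite{DT1,DT3} are further examples, with $p$ equal to the pressure $p_t$ of $-t\log|Df|$ for the closed system.

For an invariant probability measure $\mu$, let $h(\mu)$ be its entropy and $\chi(\mu)=\int\log|Df|\,d\mu$, with the convention that $t\chi(\mu)=0$ if $t=0$. The pressure of the survivor set is
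\[
P_H(t)=\sup\{h(\mu)-t\chi(\mu):\mu\text{ ergodic},\ \mu(X)=1\},
\]
and a measure attaining it is an \emph{equilibrium state}. No condition is imposed on the mass that $\mu$ gives to neighbourhoods of $\partial H$. The two decay rates to be compared are
\[
\lambda=\limsup_{n\to\infty}m(I_n)^{1/n}=e^{-\e(m,H)},\qquad
\theta=\limsup_{n\to\infty}\ \max_{Z\in\Z_n}m(Z)^{1/n}.
\]
Clearly $\theta\le\lambda\le1$. The \emph{variational principle} is the identity $\e(m,H)=p-P_H(t)$.

\subsection{The transfer operator}

For $Z\in\Z_n$ let $g_Z:f^nZ\to Z$ be the inverse branch, and let $w_Z=e^{-np}|Dg_Z|^t$, extended by zero outside $f^nZ$. The transfer operator of the open system is the positive operator $\Lp$ on $L^1(m)$ whose iterates are
\[
\Lp^n\vf=\sum_{Z\in\Z_n}w_Z\cdot\vf\circ g_Z .
\]
Thus $\Lp^n\vf$ is the density of $f^n_*(1_{I_n}\vf\, m)$. If $g\ge0$ has integral one and $\Lp g=\lambda g$, then $\nu=gm$ is \emph{conditionally invariant}: $\nu(f^{-1}A\setminus H)=\lambda\nu(A)$ for all Borel sets $A$.

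We denote by $\BV$ the space of functions of bounded variation modulo countable sets, with the norm $\|\vf\|=\sup|\vf|+\var\vf$ computed on the right-continuous version. The norm of $L^1(m)$ is $|\cdot|_1$.

\section{Main results}
\label{sec:results}

Throughout, $f$, $H$ and $m$ are as in Section~\ref{sec:setup}.

\begin{theorem}
\label{thm:formula}
The escape rate is given by
\[
\e(m,H)=\min\{\,p-P_H(t),\ -\log\theta\,\}.
\]
\end{theorem}

The number $\theta$ also governs the evolution of densities.

\begin{theorem}
\label{thm:expansion}
For every $\rho>\theta$ there are $C>0$ and finitely many $\zeta_i\in\mathbb C$, integers $d_i\ge0$ and bounded finite rank operators $T_i:\BV\to L^1(m)$ such that
\[
\Big|\Lp^n\vf-\sum_i n^{d_i}\zeta_i^n\,T_i\vf\Big|_1\le C\rho^n\|\vf\|\qquad\text{for all }\vf\in\BV,\ n\ge1 .
\]
There is no such expansion with $\rho<\theta$.
\end{theorem}

By Theorem~\ref{thm:formula}, the hypothesis of the next result is equivalent to $P_H(t)-p>\log\theta$.

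\begin{theorem}
\label{thm:limit}
Suppose that $\lambda>\theta$.
\begin{enumerate}
\item[(a)] The sequence $\frac1n\log m(I_n)$ converges to $P_H(t)-p$. There is an equilibrium state, and every equilibrium state has entropy at least $\log(\lambda/\theta)$.
\item[(b)] There are integers $q\ge1$, $d\ge0$ and constants $C>0$, $\sigma<1$ with the following property. For each $\vf\in\BV$ with $\inf\vf>0$ there is a $q$-periodic sequence of non-zero functions $g_n\ge0$ in $L^1(m)$ such that $\Lp g_n=\lambda g_{n+1}$ and
\[
\big|n^{-d}\lambda^{-n}\Lp^n\vf-g_n\big|_1\le C\|\vf\|\times
\begin{cases}\sigma^n&\text{if }d=0,\\ 1/n&\text{if }d\ge1.\end{cases}
\]
In particular, the conditioned densities $\Lp^n\vf/|\Lp^n\vf|_1$ converge along each residue class modulo $q$, and $g_1+\dots+g_q$, once normalized, is the density of a conditionally invariant measure with eigenvalue $\lambda$.
\end{enumerate}
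\end{theorem}

\begin{remark}
For a general hole, $q$, $d$ and the dependence on $\vf$ cannot be avoided. Two affine horseshoes of equal pressure produce these three effects when they are, respectively, exchanged by $f$, connected in one direction, or not connected. Since $|\Lp^n\vf-\Lp^n\vf'|\le\sup|\vf-\vf'|\,\Lp^n1$, the convergence in (b) extends to all positive continuous $\vf$.
\end{remark}

For exact maps the gap condition follows from a criterion that does not mention cylinders. Let $\chi_{\inf}$ be the infimum of $\chi(\mu)$ over all invariant measures of the closed system, and let $t_+=\sup\{t:p_t>-t\chi_{\inf}\}$ be the freezing point. If $\chi_{\inf}>0$, which is the topological Collet--Eckmann condition, then $t_+>1$ and $m_1$ is Lebesgue measure.

\begin{corollary}
\label{cor:gap}
Suppose that $f$ is $C^\infty$ and topologically exact, and that all its periodic points are hyperbolic repelling. Let $0\le t<t_+$ and $m=m_t$. Then $\log\theta\le-p_t-t\chi_{\inf}<0$ for every hole. Hence Theorem~\ref{thm:limit} applies to every hole satisfying the equivalent conditions
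\[
\e(m_t,H)<p_t+t\chi_{\inf},\qquad P_H(t)>-t\chi_{\inf}.
\]
\end{corollary}

For $f(x)=4x(1-x)$, every ergodic measure other than $\delta_0$ has exponent $\log2=\chi_{\inf}$. So in this case the corollary covers every hole whose survivor set has positive entropy. Example~\ref{ex:one} shows that the strict inequality is needed.

Finally, we compute the correction to the variational principle. For $c\in\Crit$ put
\[
D_n(c)=\max_{0\le k\le n}|Df^k(fc)|,\qquad \chi_c=\liminf_{n\to\infty}\frac1n\log D_n(c).
\]
If $fc$ has a non-negative Lyapunov exponent, it equals $\chi_c$. We use the following condition.

\medskip
\noindent{\bf(SR)}\quad No $c\in\Crit\cap X$ lies in $\partial H$, and for each such $c$ and each $\ve>0$,
\[
\inf_{n\ge1}e^{\ve n}\dist(f^nc,\Crit\cup\partial H)>0 .
\]
For a given map, the part of (SR) that concerns $\partial H$ only excludes endpoints in a set of Hausdorff dimension zero.

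\begin{theorem}
\label{thm:critical}
Let $m$ be Lebesgue measure and assume {\rm(SR)}. Then
\[
\e(m,H)=\min\Big\{-P_H(1),\ \min_{c\in\Crit\cap X}\frac{\chi_c}{\ell_c}\Big\}.
\]
Thus the variational principle holds if and only if $\chi_c\ge-\ell_cP_H(1)$ for every surviving critical point $c$.
\end{theorem}

\section{Distortion, counting and lower bounds}
\label{sec:lower}

\subsection{Distortion}

A point is \emph{$\delta$-deep} in an interval if it lies in the interval at distance at least $\delta$ from both endpoints. A point $x\in I_n$ is \emph{$\delta$-deep at time $n$} if $f^nx$ is $\delta$-deep in $f^nZ_n(x)$. Let $\kappa(\delta)>0$ be the infimum of $m(J)$ over intervals $J\subset I$ of length $\delta$.

\begin{lemma}
\label{lem:distortion}
Let $0<\delta<1$. There are $K_n\ge1$ with $\frac1n\log K_n\to0$ such that, if $Z\in\Z_n$ and $y$ is $\delta$-deep in $f^nZ$, then
\[
{\rm(a)}\ \ |Dg_Z(y)|\le K_n|Z|,\qquad
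{\rm(b)}\ \ w_Z(y)\le K_n\,m(Z),\qquad
{\rm(c)}\ \ |D\log w_Z(y)|\le K_n .
\]
\end{lemma}

\begin{proof}
The cross-ratio of $a<u<v<b$ is $(b-a)(v-u)/((u-a)(b-v))$. By \cite[Theorem IV.2.1]{MvS} there is $C$ such that, if $f^k$ is a diffeomorphism on an interval $T$, it decreases cross-ratios in $T$ by a factor of at most $\exp(C\sum_{j<k}|f^jT|)$. Now $f^jZ$ lies in an $(n-j)$-cylinder. So each of the maps $g_j=f^j\circ g_Z$, $0\le j<n$, increases cross-ratios by a factor of at most $B_n=\exp(C(\eta_1+\dots+\eta_n))$, and $B_n=e^{o(n)}$ by (G). Letting $u,v\to y$ gives, for $a<y<b$ in $\overline{f^nZ}$,
\begin{equation}
\label{eq:cr}
|Dg_j(y)|\le B_n\min\{|g_jy-g_ja|,\,|g_jb-g_jy|\}\Big(\frac1{y-a}+\frac1{b-y}\Big).
\end{equation}
With $(a,b)=f^nZ$ this yields $|Dg_j(y)|\le2\delta^{-1}B_n\dist(g_jy,\partial f^jZ)$, and the case $j=0$ is (a).

Non-flatness gives $|D^2f/Df|\le C'/\dist(\cdot,\Crit)$, where the distance is read as $1$ if $\Crit=\emptyset$. As $f^jZ$ contains no critical point,
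\[
|D\log|Dg_Z|(y)|\le\sum_{j<n}\Big|\frac{D^2f}{Df}(g_jy)\Big|\,|Dg_j(y)|\le2C'\delta^{-1}nB_n ,
\]
which proves (c).

For (b), take any other point $y'\in f^nZ$, say $y'>y$, and let $s=|g_0y'-g_0y|/(y'-y)$. Then \eqref{eq:cr} with $a=y-\delta$ and $b=y'$ gives $|Dg_0(y)|\le2\delta^{-1}B_ns$. Letting $u\to a=y$ and $v\to b=y'$ in the cross-ratio inequality gives $s^2\le B_n|Dg_0(y)||Dg_0(y')|$. Hence $|Dg_0(y)|\le4\delta^{-2}B_n^3|Dg_0(y')|$. Raise this to the power $t$ and integrate in $y'$. Since $\int w_Z\,dm=m(Z)$ and $m(f^nZ)\ge\kappa(\delta)$, we obtain (b).
\end{proof}

\subsection{Counting}

Call a pair $(M,\delta)$ \emph{admissible} if $M\ge1$ and $\delta>0$ is smaller than the length of every $M$-cylinder. Put $C_M=\max_{1\le j\le M}\#\Z_j$.

\begin{lemma}
\label{lem:count}
Let $(M,\delta)$ be admissible.
\begin{enumerate}
\item[(a)] An interval $J$ with $|f^jJ|\le\delta$ for $0\le j<k$ meets at most $C_M2^{k/M}$ $k$-cylinders.
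\item[(b)] If $Z\in\Z_n$ and $k\ge n$, then at most $C_M4^{(k-n)/M}$ of the $k$-cylinders in $Z$ contain a point that is not $\delta$-deep at any time in $[n,k)$.
\item[(c)] If $\mu$ is an ergodic measure on $X$ with $h(\mu)>\frac1M\log4$, then $\mu$-almost every point is $\delta$-deep at infinitely many times.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval of length at most $\delta$ meets at most two $M$-cylinders. Applying this every $M$ steps gives (a), with $C_M$ accounting for the last steps. In a $j$-cylinder, the points that are not deep at time $j$ are mapped by $f^j$ into two intervals of length at most $\delta$. So they meet at most four $(j+M)$-cylinders, and (b) follows in the same way.

In (c), $\mu$ has no atoms, so almost every point lies in every $I_n$, and $\Z_1$ is a generator by (G). By (b), the points that are never deep from time $n$ on are covered by $O(4^{k/M})$ $k$-cylinders for every $k\ge n$. By the Shannon--McMillan--Breiman theorem they form a null set.
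\end{proof}

\subsection{Lower bounds}

\begin{proposition}
\label{prop:lower}
Every ergodic measure $\mu$ on $X$ satisfies
\[
{\rm(a)}\ \ \log\theta\ge-p-t\chi(\mu),\qquad {\rm(b)}\ \ \log\lambda\ge h(\mu)-p-t\chi(\mu).
\]
In particular $\theta>0$, and $\chi(\mu)\ge-p/t$ if $t>0$.
\end{proposition}

\begin{proof}
(a) Fix a real number $a>\chi(\mu)$, $\ve>0$ and $M\ge1$. By truncation, there is a continuous $\psi\ge\log|Df|$ with $\int\psi\,d\mu<a$. Choose $\delta$ such that $(M,\delta)$ is admissible and $\psi$ varies by at most $\ve$ on intervals of length $\delta$. We also take $\delta$ smaller than the length of every component of $H$, and smaller than $\dist(X,\Crit\setminus X)$.

Suppose first that $\mu$ has no atoms. By Poincar\'e recurrence for $f\times f$, there is $x$ in the support of $\mu$ such that the Birkhoff averages of $\psi$ at $x$ converge to $\int\psi\,d\mu$, and $(x,x')$ is recurrent for $\mu$-almost every $x'$. Take such a point $x'\in X\setminus\{x\}$. Let $J$ be the closed interval between $x$ and $x'$, and let $n(J)\le\infty$ be the first time $n$ with $|f^nJ|>\delta$.

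We claim that for $j<n(J)$ the interval $f^jJ$ has its endpoints in $X$ and misses $H$. Indeed, an interval of length at most $\delta$ with endpoints in $X$ misses $H$, and every critical point in it belongs to $X$. The endpoints of its image are images of endpoints or of critical points, so they lie in $X$ too. The claim follows by induction.

Hence, for finite $k\le n(J)$, the interval $J$ lies in $I_k$ up to a finite set, and $|Df^k|\le Ce^{k(a+\ve)}$ on $J$, with $C$ independent of $k$ and $x'$. Conformality gives
\[
m(f^kJ)\le C^te^{k(p+t(a+\ve))}\,m(J).
\]
By Lemma~\ref{lem:count}(a), some $k$-cylinder has mass at least
\[
C_M^{-1}C^{-t}\,2^{-k/M}e^{-k(p+t(a+\ve))}\,m(f^kJ).
\]
If $n(J)=\infty$ for some $x'$, then $m(f^kJ)\ge\kappa(|J|/2)$ for infinitely many $k$, by recurrence. Otherwise take $k=n(J)$. This tends to infinity as $x'\to x$, and $m(f^kJ)\ge\kappa(\delta)$. In both cases $\log\theta\ge-p-t(a+\ve)-\frac1M\log2$.

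Now suppose that $\mu$ is carried by the orbit of a point $x\in X$ of period $s$. At least one side of $x$ has the property that every $I_n$ contains a one-sided neighbourhood of $x$ on that side. This property is preserved by $f^s$, so some such side is mapped to itself by $f^{2s}$. Let $J$ be a neighbourhood of $x$ on that side, contained in a $2s$-cylinder, with $|f^jJ|\le\delta$ for $j<2s$. By (G), no one-sided neighbourhood of $x$ in $J$ is mapped into itself by $f^{2s}$. So the inverse branch $g$ of $f^{2s}$ maps $J$ into $J$. The interval $g^kJ$ lies in a $2sk$-cylinder, and $|Df^{2sk}|\le e^{2sk(a+\ve)}$ on it. Therefore $m(g^kJ)\ge e^{-2sk(p+t(a+\ve))}m(J)$.

Letting $a\to\chi(\mu)$, $\ve\to0$ and $M\to\infty$ proves (a).

(b) By (a) we may assume $h(\mu)>0$. Choose $(M,\delta)$ as in Lemma~\ref{lem:count}(c) and let $\ve>0$. There are $k_0$ and a set $E$ with $\mu(E)>0$ on which, for all $k\ge k_0$,
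\[
\mu(Z_k(x))\le e^{-k(h(\mu)-\ve)}\quad\text{and}\quad |Df^k(x)|^t\le e^{k(t\chi(\mu)+\ve)} .
\]
By the Borel--Cantelli lemma, there are infinitely many $k$ for which the points of $E$ that are deep at time $k$ have measure at least $k^{-2}$. These points meet at least $k^{-2}e^{k(h(\mu)-\ve)}$ $k$-cylinders. By Lemma~\ref{lem:distortion}(b), each of these has mass at least $K_k^{-1}e^{-k(p+t\chi(\mu)+\ve)}$. Summing, and letting $\ve\to0$, proves (b).
\end{proof}

\section{A tower over deep times: Proof of Theorem~\ref{thm:expansion}}
\label{sec:tower}

Fix $\rho>\theta$. Choose $\rho_0$, $\varrho$ and an admissible pair $(M,\delta)$ such that
\[
\theta<\rho_0<\rho_1:=4^{1/M}\rho_0<\varrho<\rho .
\]
The word ``deep'' will now mean $\delta$-deep. Let $N$ be a large integer, to be fixed below. Constants denoted by $C$ do not depend on $N$, while those denoted by $C_N$ may.

We stop a surviving point at its first deep time $k\ge N$. Let $E_k\subset I_k$ be the set of points stopped at time $k$, and let $A_k\subset I_k$ be the set of points not stopped at any time up to and including $k$. Thus $E_k=\emptyset$ and $A_k=I_k$ for $k<N$. Define
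\[
G_k\vf=\Lp^k(1_{E_k}\vf),\qquad R_k\vf=\Lp^k(1_{A_k}\vf).
\]
Since $A_k\cap I_{k+1}$ is the disjoint union of $A_{k+1}$ and $E_{k+1}$, we have
\begin{equation}
\label{eq:renewal}
R_0=\mathrm{Id},\qquad \Lp R_k=R_{k+1}+G_{k+1}.
\end{equation}

\begin{lemma}
\label{lem:blocks}
We have $|R_k\vf|_1\le C_N\rho_1^k\|\vf\|$, and $\|G_k\|\le C_N\rho_1^k$ as an operator on $\BV$. Moreover, there are finite rank operators $F_k$ on $\BV$, vanishing for $k<N$, with $\|G_k-F_k\|\le C\rho_0^k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}(b), at most $C_N4^{k/M}$ $k$-cylinders meet $A_k\cup E_k$. Each has mass at most $C\rho_0^k$, which gives the bound on $R_k$.

For $Z\in\Z_k$ let $v_Z=w_Z1_{f^k(Z\cap E_k)}$, so that $G_k\vf=\sum_Zv_Z\cdot\vf\circ g_Z$. For each $j\le k$, the points of $Z$ that are deep at time $j$ form an interval. So $f^k(Z\cap E_k)$ is a union of at most $k+1$ intervals, and it consists of deep points of $f^kZ$. Parts (b) and (c) of Lemma~\ref{lem:distortion} give
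\[
\|v_Z\|\le(2k+3+K_k)K_k\,m(Z)\le C\rho_0^k .
\]
Let $\vf_Z$ be the mean of $\vf$ on $Z$, and put $F_k\vf=\sum_Z\vf_Zv_Z$. Then $\|F_k\|\le C_N\rho_1^k$. Since $\sup_Z|\vf-\vf_Z|\le\var_Z\vf$ and the cylinders are disjoint,
\[
\|(G_k-F_k)\vf\|\le\sum_Z2\|v_Z\|\var_Z\vf\le C\rho_0^k\var\vf . \qedhere
\]
\end{proof}

Let $\B$ be the Banach space of sequences $\bu=(u_0,u_1,\dots)$ in $\BV$ with $\|\bu\|_\B=\sum_j\varrho^j\|u_j\|<\infty$, ordered pointwise. Define
\[
\bL\bu=\Big(\sum_{j\ge0}G_{j+1}u_j,\ u_0,\ u_1,\dots\Big),\qquad \Pi\bu=\sum_{j\ge0}R_ju_j .
\]
By Lemma~\ref{lem:blocks}, $\bL:\B\to\B$ and $\Pi:\B\to L^1(m)$ are bounded positive operators. By \eqref{eq:renewal}, $\Pi\bL=\Lp\Pi$. Writing $\iota\vf=(\vf,0,0,\dots)$, we obtain
\begin{equation}
\label{eq:factor}
\Lp^n\vf=\Pi\,\bL^n\iota\vf .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
The operator $\bu\mapsto\iota(\sum_jF_{j+1}u_j)$ is a norm limit of finite rank operators, because $\varrho^{-j}\|F_{j+1}\|\to0$. Its distance to $\bL$ is at most
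\[
\varrho+\sup_{k\ge N}C\rho_0^k\varrho^{1-k}.
\]
We fix $N$ so large that this is less than $\rho$. Then the essential spectral radius of $\bL$ is less than $\rho$. The expansion follows from the spectral decomposition of $\bL$ and \eqref{eq:factor}.

Conversely, suppose that an expansion holds for some $\rho$. Its main term has rank at most some $s$ independent of $n$. Divide an $n$-cylinder $Z$ into $s+1$ intervals of equal mass. Some linear combination $\vf$ of their indicator functions, with $\sup|\vf|=1$, is annihilated by the main term. We have $\|\vf\|\le2s+3$, and $|\Lp^n\vf|_1=|\vf|_1\ge m(Z)/(s+1)$ because $f^n$ is injective on $Z$. Hence $m(Z)=O(\rho^n)$ uniformly in $Z$, so $\rho\ge\theta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:formula} and \ref{thm:limit}}
\label{sec:limit}

Proposition~\ref{prop:lower} gives $\log\lambda\ge\max\{P_H(t)-p,\log\theta\}$. This proves Theorem~\ref{thm:formula} when $\lambda=\theta$. In the remaining case, that theorem follows from Theorem~\ref{thm:limit}(a). So we assume $\lambda>\theta$, and use the tower of Section~\ref{sec:tower} with $\theta<\rho<\lambda$.

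\subsection{Limiting distributions}

Let $r$ be the spectral radius of $\bL$, and put $\be=\iota1$. Since $m(I_n)=|\Pi\bL^n\be|_1$, we have $r\ge\lambda>\rho$. So the spectrum on the circle of radius $r$ consists of finitely many eigenvalues $r\omega$ of finite multiplicity. Let $d+1$ be the size of their largest Jordan block. Then
\begin{equation}
\label{eq:peripheral}
n^{-d}r^{-n}\bL^n=\sum_\omega\omega^nQ_\omega+\ve_n ,
\end{equation}
where the operators $Q_\omega$ are not all zero and satisfy $\bL Q_\omega=r\omega Q_\omega$. Here $\|\ve_n\|=O(1/n)$, and $\|\ve_n\|$ is exponentially small if $d=0$. We set $Q_\omega=0$ if $r\omega$ is not an eigenvalue.

Each $Q_\omega$ is the Ces\`aro limit of $n^{-d}(r\omega)^{-n}\bL^n$. By positivity,
\begin{equation}
\label{eq:dom}
|Q_\omega\bu|\le Q_1|\bu| ,
\end{equation}
and so $Q_1\ne0$. The $j$th component of $\bL^j\be$ is the constant $1$. Hence every finitely supported sequence is dominated by a finite linear combination of the vectors $\bL^j\be$. Such sequences are dense in $\B$, so $\bh:=Q_1\be$ is a non-zero, non-negative eigenvector.

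Its components satisfy $h_j=r^{-j}h_0$, so $h_0\ne0$ and $|\Pi\bh|_1\ge|h_0|_1>0$. But $|\Pi\bh|_1$ is the Ces\`aro limit of $n^{-d}r^{-n}m(I_n)$. Therefore $r=\lambda$.

The next lemma adapts the usual proof that the peripheral spectrum of a positive operator is cyclic \cite{Sch}. We include it because $\B$ is not a Banach lattice.

\begin{lemma}
There is $q\ge1$ such that $\omega^q=1$ whenever $Q_\omega\iota\ne0$.
\end{lemma}

\begin{proof}
Let $U=\lambda^{-1}\bL$. Let $V$ be the space of real vectors that are sums of eigenvectors of $U$ with eigenvalues of modulus one, and are bounded in absolute value by a multiple of $\bh$. It is finite dimensional and $U$-invariant. By \eqref{eq:dom}, it contains the real and imaginary parts of $Q_\omega\iota\vf$ for every real $\vf\in\BV$.

Choose $n_k\to\infty$ with $\omega^{n_k}\to1$ for all the eigenvalues $\omega$ of $U$ of modulus one. On $V$ we have $U^{n_k}\to\mathrm{Id}$. So $U|_V$ has the positive inverse $\lim_kU^{n_k-1}$.

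Let $\bu\in V$. Then $|\bu|\in\B$, and the vectors $U^n|\bu|$ are dominated by a fixed multiple of $\bh$. Their spectral expansion therefore has no polynomially growing terms, and $U^{n_k}|\bu|$ converges to some $\bu^*\in V$. We have $\bu^*\ge\pm\bu$. If $\bv\in V$ and $\bv\ge\pm\bu$, then $\bv=\lim_kU^{n_k}\bv\ge\bu^*$. Thus $\bu^*$ is the supremum of $\bu$ and $-\bu$ in $V$.

So $V$ is a finite dimensional Archimedean vector lattice, and is therefore order isomorphic to some $\mathbb R^s$ \cite[Chapter II, \S3]{Sch}. The order automorphism $U|_V$ permutes the coordinate rays, so some power $U^q$ fixes each of them. Since all eigenvalues of $U|_V$ have modulus one, $U^q=\mathrm{Id}$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(b)]
Put $g_n=\sum_\omega\omega^n\Pi Q_\omega\iota\vf$. This sequence is $q$-periodic and satisfies $\Lp g_n=\lambda g_{n+1}$. The estimate follows from \eqref{eq:factor} and \eqref{eq:peripheral}, and it shows that $g_n\ge0$. Finally,
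\[
g_1+\dots+g_q=q\,\Pi Q_1\iota\vf\ge q(\inf\vf)\,\Pi\bh\ne0 .
\]
If one $g_n$ vanished then all would, so none does.
\end{proof}

Taking $\vf=1$ shows that $m(I_n)$ is comparable to $n^d\lambda^n$. In particular $\frac1n\log m(I_n)\to\log\lambda$.

\subsection{The equilibrium state}

Apply the stopping rule repeatedly, restarting it each time it stops. This cuts an orbit into consecutive \emph{blocks}. Let $Y_n\subset I_n$ be the set of points for which a block ends at time $n$. The zeroth component of $\bL^n\be$ is
\[
\sum_{s\ge1}\ \sum_{k_1+\dots+k_s=n}G_{k_s}\cdots G_{k_1}1=\Lp^n1_{Y_n}.
\]
So $n^{-d}\lambda^{-n}m(Y_n)$ has Ces\`aro limit $|h_0|_1>0$. We restrict $n$ to a subsequence along which $\frac1n\log m(Y_n)\to\log\lambda$.

Let $m_n$ be the normalized restriction of $m$ to $Y_n$, and let $\mu_n=\frac1n\sum_{j<n}f^j_*m_n$. Passing to a further subsequence, $\mu_n$ converges to an invariant probability measure $\mu$ on $X$. The main point is that no Lyapunov exponent is lost at the critical points in this limit.

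\begin{lemma}
\label{lem:ui}
$\liminf_n\int\log|Df|\,d\mu_n\ge\chi(\mu)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distortion}(a), the derivative along a block of length $k$ is at least $1/K_k$. So the sum of $\log^-|Df|:=\max\{0,-\log|Df|\}$ along the block is at most $\log K_k+k\log\Lambda\le C_1k$, for a constant $C_1$.

For $b\ge1$ and $x\in Y_n$, let $V_b(x)$ be the total length of those blocks of $x$ up to time $n$ that are longer than $b$. The continuous function $\psi_b=\max\{\log|Df|,-C_1b\}$ agrees with $\log|Df|$ along all other blocks. Hence
\begin{equation}
\label{eq:trunc}
0\le\int(\psi_b-\log|Df|)\,d\mu_n\le\frac{C_1}n\int V_b\,dm_n .
\end{equation}

Choose $s>0$ with $e^s\rho_1<\varrho$. Let $\bL_b$ be obtained from $\bL$ by replacing $G_k$ with $e^{sk}G_k$ for all $k>b$. By Lemma~\ref{lem:blocks}, $\bL_b\to\bL$ in norm as $b\to\infty$. So the spectral radius $\lambda_b$ of $\bL_b$ satisfies $\limsup_b\lambda_b\le\lambda$. The zeroth component of $\bL_b^n\be$ has integral $\int_{Y_n}e^{sV_b}\,dm$. By Jensen's inequality,
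\[
\limsup_n\frac1n\int V_b\,dm_n\le\frac1s\limsup_n\frac1n\log\frac{\|\bL_b^n\|}{m(Y_n)}=\frac1s\log\frac{\lambda_b}\lambda .
\]
Since $\int\psi_b\,d\mu_n\to\int\psi_b\,d\mu\ge\chi(\mu)$, the lemma follows from \eqref{eq:trunc} on letting $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(a)]
For $Z\in\Z_n$ we have $\int_{Z\cap Y_n}e^{np}|Df^n|^t\,dm\le m(f^nZ)\le1$. By Jensen's inequality on $Z\cap Y_n$,
\[
\int_Z(np+t\log|Df^n|)\,dm_n\le-m_n(Z)\log\big(m_n(Z)\,m(Y_n)\big).
\]
Summing over $Z$ gives
\begin{equation}
\label{eq:jensen}
\frac1n\log m(Y_n)+p+t\int\log|Df|\,d\mu_n\le-\frac1n\sum_{Z\in\Z_n}m_n(Z)\log m_n(Z).
\end{equation}

To bound the right hand side, we pass to symbolic dynamics. Let $\Sigma\subset\Z_1^{\mathbb N}$ be the subshift of sequences all of whose initial words define non-empty cylinders. By (G), intersecting the closures of these cylinders defines a continuous semiconjugacy $\pi:\Sigma\to X$. It is at most two-to-one, so it preserves the entropy of every invariant measure.

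Lift $m_n$ to $\Z_1^{\mathbb N}$ using itineraries, continued arbitrarily after time $n$. Along a further subsequence, the time averages of these lifts converge to an invariant measure $\hat\mu$ on $\Sigma$, and $\pi_*\hat\mu=\mu$ by (G). Symbolic cylinders are open and closed. So Misiurewicz's argument \cite[proof of Theorem 8.6]{W} bounds the upper limit of the right hand side of \eqref{eq:jensen} by $h(\hat\mu)=h(\mu)$.

Together with Lemma~\ref{lem:ui}, this gives $h(\mu)-t\chi(\mu)-p\ge\log\lambda$. By Proposition~\ref{prop:lower}(b), every ergodic measure on $X$ satisfies the opposite inequality. Hence $P_H(t)-p=\log\lambda$, and almost every ergodic component of $\mu$ is an equilibrium state. If $\nu$ is any equilibrium state, then Proposition~\ref{prop:lower}(a) gives
\[
h(\nu)=\log\lambda+p+t\chi(\nu)\ge\log\lambda-\log\theta . \qedhere
\]
\end{proof}

\section{An explicit gap: Proof of Corollary~\ref{cor:gap}}
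\label{sec:gap}

We use two known results for the maps in the corollary.

First, by \cite[Main Theorem]{RL}, for every sufficiently short interval $J$ the maximal length of a component of $f^{-n}J$ is $e^{-n\chi_{\inf}+o(n)}$.

Second, by \cite[Theorem A]{PRL}, for $0\le t<t_+$ the conformal measure $m_t$ exists, is non-atomic and is positive on open sets. Moreover, the closed system has an ergodic equilibrium state $\mu_t\ll m_t$ whose density is bounded below by a positive constant. Its entropy is $p_t+t\chi(\mu_t)\ge\gamma$, where $\gamma:=p_t+t\chi_{\inf}>0$.

Every cylinder of an open system lies in a cylinder of the closed system, so it suffices to bound $\theta$ for $H=\emptyset$. Covering $I$ by finitely many short intervals, the first result gives $\eta_n\le e^{-n\chi_{\inf}+o(n)}$.

Let $0<\ve<\gamma/2$, and choose an admissible pair $(M,\delta)$ with $\frac1M\log4<\ve$. By Lemma~\ref{lem:count}(c), $\mu_t$-almost every point is deep infinitely often, and hence so is $m_t$-almost every point. By Lemma~\ref{lem:distortion}(a), the points of a $k$-cylinder that are deep at time $k$ have mass at most
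\[
e^{-kp_t}(K_k\eta_k)^t\le Ce^{-k(\gamma-\ve)}.
\]
Split an $n$-cylinder $Z$ according to the first deep time $k\ge n$. By Lemma~\ref{lem:count}(b),
\[
m_t(Z)\le\sum_{k\ge n}C_M4^{(k-n)/M}\,Ce^{-k(\gamma-\ve)}\le C'e^{-n(\gamma-\ve)} .
\]
Hence $\log\theta\le-\gamma$. By Theorem~\ref{thm:formula}, the two conditions in the corollary are then equivalent, and they imply $\lambda>\theta$. \qed

\section{Surviving critical orbits: Proof of Theorem~\ref{thm:critical} and examples}
\label{sec:critical}

In this section $m$ is Lebesgue measure and (SR) holds. We fix a small $\ve>0$, and constants may depend on it.

\subsection{Binding and the lower bound}

We use a binding argument in the style of \cite{BC}. Let $c\in\Crit\cap X$ and $v=fc$. By (SR) there is $b>0$ with $\dist(f^jv,\Crit\cup\partial H)\ge be^{-\ve j}$ for all $j\ge0$. For a small $\beta\in(0,b/2)$, define
\[
B(y)=\inf\{j\ge0:|f^jy-f^jv|>\beta e^{-2\ve j}\}.
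\]
For $j<B(y)$, the interval $f^j[v,y]$ has endpoints $f^jv$ and $f^jy$, and it misses $\Crit\cup\overline H$. The oscillation of $\log|Df|$ on it is $O(\beta e^{-\ve j})$. So if $\beta$ is small enough, $f^k$ has distortion at most $2$ on $[v,y]$ for all $k\le B(y)$. This has three consequences:
\begin{align}
B(y)>n\ &\Longrightarrow\ |y-v|\le2\beta/D_n(c),\label{eq:b1}\\
|y-v|\le\beta e^{-2\ve n}/(2D_n(c))\ &\Longrightarrow\ B(y)>n,\label{eq:b2}\\
B(y)=n<\infty\ &\Longrightarrow\ |Df^n(y)|\ge\beta e^{-2\ve n}/(4|y-v|).\label{eq:b3}
\end{align}

Near $c$, the quantities $|fx-v|$ and $|Df(x)|$ are comparable to $|x-c|^{\ell_c}$ and $|x-c|^{\ell_c-1}$ respectively. Since $c\notin\overline H$, \eqref{eq:b2} gives $m(I_n)\ge C^{-1}(e^{2\ve n}D_n(c))^{-1/\ell_c}$. Letting $\ve\to0$, we get $\e(m,H)\le\chi_c/\ell_c$. Also $\e(m,H)\le-P_H(1)$ by Theorem~\ref{thm:formula}.

\subsection{The upper bound}

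Let $a$ be the smaller of $\min_{c\in\Crit\cap X}\chi_c/\ell_c$ and the infimum of $\chi(\mu)$ over ergodic measures on $X$. That infimum is at least $-P_H(1)$. So by Theorem~\ref{thm:formula}, it remains to show that
\begin{equation}
\label{eq:goal}
\log\theta\le-a .
\end{equation}
We may assume $a>0$ and $4\ve<a$.

For $x$ near a point $c\in\Crit\cap X$, put $k(x)=B(fx)+1$. Since $D_n(c)^{1/\ell_c}\ge C^{-1}e^{n(a-\ve)}$, \eqref{eq:b1} gives
\begin{equation}
\label{eq:tail}
k(x)>j\ \Longrightarrow\ |x-c|\le Ce^{-j(a-\ve)} .
\end{equation}
If $k=k(x)$ is finite, then \eqref{eq:b3} and \eqref{eq:tail} give
\[
|Df^k(x)|\ge C^{-1}e^{-2\ve k}/|x-c|\ge C^{-2}e^{k(a-3\ve)}.
\]
As $k(x)\to\infty$ when $x\to c$, there is a neighbourhood $U$ of $\Crit\cap X$ on which
\begin{equation}
\label{eq:excursion}
|Df^{k(x)}(x)|\ge e^{k(x)(a-4\ve)}\ge1\quad\text{whenever }k(x)<\infty .
\end{equation}

Choose $n_0$ such that $\overline{I_{n_0}}$ misses $\Crit\setminus X$, and let $x\in I_{n+n_0}$. We follow the orbit of $x$ from time $0$ to time $n$ as follows. From a point outside $U$ we take a single \emph{free step}. From a point $z\in U$ we take an \emph{excursion} of $k(z)$ steps. Let $n'=n'(x)$ be the starting time of the excursion that is unfinished at time $n$, or $n'=n$ if there is none.

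At free steps, $\log^-|Df|\le A_0$ for a constant $A_0$. By \eqref{eq:excursion}, the sum of $\log^-|Df|$ along a finished excursion of length $k$ is at most $k\log\Lambda$.

\begin{lemma}
\label{lem:growth}
There is $C$, independent of $n$ and $x$, such that
\[
\log|Df^{n'}(x)|\ge n'a-(5+\log\Lambda)\ve n-C .
\]
\end{lemma}

\begin{proof}
For $A>0$, the function $\psi_A=\max\{\log|Df|,-A\}$ is continuous, and its integral against any invariant probability measure on $X$ is at least $a$. Every limit of empirical measures of longer and longer surviving orbit segments is such a measure. Hence there is $\Gamma(A)\ge0$ with
\begin{equation}
\label{eq:uniform}
\sum_{i<j}\psi_A(f^iz)\ge j(a-\ve)-\Gamma(A)\qquad\text{for all }j\ge1,\ z\in I_j .
\end{equation}

Let $s=\lceil1/\ve\rceil$. Choose integers $1=k_1<k_2<\dots<k_{s+1}$ inductively, such that $k_{i+1}\ge\Gamma(A_i)/\ve$, where $A_i=\max\{A_0,k_i\log\Lambda\}$. For some $i\le s$, depending on $x$, the finished excursions with length in $(k_i,k_{i+1}]$ have total length at most $\ve n$. Call these \emph{medium}, and call the finished excursions longer than $k_{i+1}$ \emph{long}.

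Removing the long excursions from $[0,n')$ leaves at most $1+n/k_{i+1}$ stretches. On these stretches $\log|Df|=\psi_{A_i}$, except during medium excursions, where the total difference is at most $\ve n\log\Lambda$. Apply \eqref{eq:uniform} with $A=A_i$ to each stretch, and \eqref{eq:excursion} to each long excursion. This gives
\[
\log|Df^{n'}(x)|\ge n'(a-4\ve)-(1+n/k_{i+1})\Gamma(A_i)-\ve n\log\Lambda .
\]
The lemma follows, with $C=\max_i\Gamma(A_i)$.
\end{proof}

Now let $Z\in\Z_{n+n_0}$ and $0\le j\le n$. By \eqref{eq:tail}, $f^j$ maps $\{x\in Z:n'(x)=j\}$ injectively into a set of measure at most $Ce^{-(n-j)(a-\ve)}$. Using Lemma~\ref{lem:growth} and summing over $j$, we find
\[
|Z|\le C(n+1)\,e^{-na+(6+\log\Lambda)\ve n}.
\]
Since $\ve$ is arbitrary, this proves \eqref{eq:goal} and hence Theorem~\ref{thm:critical}. \qed

\subsection{Examples}

\begin{example}[The variational principle can fail]
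\label{ex:one}
Let $f(x)=4x(1-x)$ and $H=(0.01,0.49)\cup(0.51,0.99)$. Every point of $(0,0.01]$ eventually lands in $(0.01,0.04)$, so $X=\{0,\frac12,1\}$. The only invariant measure on $X$ is $\delta_0$, and $P_H(1)=-\log4$. The critical point has $\ell_c=2$ and $\chi_c=\log4$. Theorem~\ref{thm:critical} gives
\[
\e(m,H)=\log2<\log4=-P_H(1).
\]
Here the critical orbit stays away from $\partial H$, so the smallness of the hole in \cite{DT1,DT3} cannot be dropped. Also $\e(m,H)=\chi_{\inf}$, so the threshold in Corollary~\ref{cor:gap} is sharp.
\end{example}

\begin{example}[The limit need not exist]
Let $K\subset(0,1)$ be a closed interval. Let $J_0$, $J_1$ be disjoint closed intervals in its interior, which $f$ maps affinely onto $K$ with slopes $10$ and $20$. They define a Cantor repeller of positive entropy. Choose a point $v$ of this repeller such that, with $d_n=|Df^n(v)|$, both $\log10$ and $\log20$ are limit points of $\frac1n\log d_n$.

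On a short closed interval $J_2$, disjoint from $K$ and centred at a point $c$, put $f(x)=v+(x-c)^2$. Extend $f$ in any way allowed by Section~\ref{sec:setup}, and let $H=I\setminus(J_0\cup J_1\cup J_2)$. Then (G) and (SR) hold, the critical point $c$ is not recurrent, and $P_H(1)=\log\frac3{20}$.

We claim that $m(I_n)$ is comparable to $d_n^{-1/2}$. The survivors in $K$ have measure $O((3/20)^n)$, which is negligible because $3/20<20^{-1/2}$. The points of $J_2$ whose image shares the first $n$ symbols of $v$ have measure comparable to $d_n^{-1/2}$.

Next consider the points of $K$ that survive $n$ steps and whose itinerary first differs from that of $v$ at time $k<n$. They have measure at most $d_k^{-1}(3/20)^{n-k}$, and lie at distance at least $C^{-1}d_k^{-1}$ from $v$. So their preimage in $J_2$ has measure at most
\[
Cd_k^{-1/2}(3/20)^{n-k}\le Cd_n^{-1/2}\big(3/\sqrt{20}\big)^{n-k}.
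\]
Summing over $k$ proves the claim. Hence $-\frac1n\log m(I_n)$ oscillates between $\frac12\log10$ and $\frac12\log20$, and both values lie below $-P_H(1)$.
\end{example}

\begin{thebibliography}{BDM}

\bibitem[BBS]{BBS} V. Baladi, C. Bonatti, B. Schmitt, \emph{Abnormal escape rates from nonuniformly hyperbolic sets}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1111--1125.

\bibitem[BK]{BK} V. Baladi, G. Keller, \emph{Zeta functions and transfer operators for piecewise monotone transformations}, Comm. Math. Phys. \textbf{127} (1990), 459--477.

\bibitem[BC]{BC} M. Benedicks, L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. \textbf{122} (1985), 1--25.

\bibitem[BDM]{BDM} H. Bruin, M. Demers, I. Melbourne, \emph{Existence and convergence properties of physical measures for certain dynamical systems with holes}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 687--728.

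\bibitem[D]{D} M. Demers, \emph{Markov extensions and conditionally invariant measures for certain logistic maps with small holes}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1139--1171.

\bibitem[DT1]{DT1} M. Demers, M. Todd, \emph{Equilibrium states, pressure and escape for multimodal maps with holes}, Israel J. Math. \textbf{221} (2017), 367--424; arXiv:1402.4278.

\bibitem[DT2]{DT2} M. Demers, M. Todd, \emph{Slow and fast escape for open intermittent maps}, Comm. Math. Phys. \textbf{351} (2017), 775--835.

\bibitem[DT3]{DT3} M. Demers, M. Todd, \emph{Asymptotic escape rates and limiting distributions for multimodal maps}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1656--1705; arXiv:1905.05457.

\bibitem[DWY]{DWY} M. Demers, P. Wright, L.-S. Young, \emph{Entropy, Lyapunov exponents and escape rates in open systems}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1270--1301.

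\bibitem[DoT]{DoT} N. Dobbs, M. Todd, \emph{Free energy and equilibrium states for families of interval maps}, Mem. Amer. Math. Soc. \textbf{286} (2023); arXiv:1512.09245.

\bibitem[ER]{ER} J.-P. Eckmann, D. Ruelle, \emph{Ergodic theory of chaos and strange attractors}, Rev. Modern Phys. \textbf{57} (1985), 617--656.

\bibitem[H]{H} F. Hofbauer, \emph{Piecewise invertible dynamical systems}, Probab. Theory Related Fields \textbf{72} (1986), 359--386.

\bibitem[KG]{KG} H. Kantz, P. Grassberger, \emph{Repellers, semi-attractors, and long-lived chaotic transients}, Physica D \textbf{17} (1985), 75--86.

\bibitem[K]{K} G. Keller, \emph{Lifting measures to Markov extensions}, Monatsh. Math. \textbf{108} (1989), 183--200.

\bibitem[KN]{KN} G. Keller, T. Nowicki, \emph{Spectral theory, zeta functions and the distribution of periodic points for Collet--Eckmann maps}, Comm. Math. Phys. \textbf{149} (1992), 31--69.

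\bibitem[LM]{LM} C. Liverani, V. Maume-Deschamps, \emph{Lasota--Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 385--412.

\bibitem[MS]{MS} N. Makarov, S. Smirnov, \emph{On ``thermodynamics'' of rational maps I. Negative spectrum}, Comm. Math. Phys. \textbf{211} (2000), 705--743.

\bibitem[MvS]{MvS} W. de Melo, S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[PY]{PY} G. Pianigiani, J. Yorke, \emph{Expanding maps on sets which are almost invariant: decay and chaos}, Trans. Amer. Math. Soc. \textbf{252} (1979), 351--366.

\bibitem[PU]{PU} M. Pollicott, M. Urba\'nski, \emph{Open conformal systems and perturbations of transfer operators}, Lecture Notes in Math. \textbf{2206}, Springer, 2017.

\bibitem[PRL]{PRL} F. Przytycki, J. Rivera-Letelier, \emph{Geometric pressure for multimodal maps of the interval}, Mem. Amer. Math. Soc. \textbf{259} (2019); arXiv:1405.2443.

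\bibitem[RL]{RL} J. Rivera-Letelier, \emph{Asymptotic expansion of smooth interval maps}, Ast\'erisque \textbf{416} (2020), 33--63; arXiv:1204.3071.

\bibitem[S]{S} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. \textbf{150} (2002), 629--653.

\bibitem[Sch]{Sch} H. H. Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.

\bibitem[W]{W} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem[Y]{Y} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. \textbf{147} (1998), 585--650.

\end{thebibliography}

\end{document}
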